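\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Pen}{\mathrm{Pen}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xB}{\mathcal{B}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xH}{\mathcal{H}}
\newcommand{\xI}{\mathcal{I}}
\newcommand{\xO}{\mathcal{O}}
\newcommand{\xP}{\mathcal{P}}

\makeatletter
\renewcommand\subsubsection{%
  \@startsection{subsubsection}{3}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}%
  {-1.5ex \@plus .2ex}%
  {\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
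\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\title{\textbf{Optimal data-driven undersmoothing from arbitrary libraries of nuisance parameter estimators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth parameter is to be inferred from $n$ independent observations, and its influence curve involves regression functions that are learned by black-box algorithms. Standard theory provides a confidence interval (CI) if the algorithms have root mean squared errors $o(n^{-1/4})$. Undersmoothing can relax this condition, but it has lacked a selection rule with a guarantee comparable to that of cross-validation. We give such a rule and show that it is optimal up to logarithmic factors.

The rule cross-validates the product of the residuals of two independent fits, and penalizes a half-sample measure of instability. For every bounded analytic orthogonal score and every library of bounded algorithms, the resulting estimator obeys an oracle inequality in which the mean squared error $b^{2}+v^{2}$ is replaced by $b^{2}+s+v/\sqrt{n}$. Here $b$, $v$ and $s\leq 2v^{2}$ are the bias, standard deviation and instability of the best algorithm; the others may behave arbitrarily. In particular, one obtains an efficient estimator and a valid CI if, for each regression function, some unknown algorithm has bias $O(n^{-a})$ with $a>1/4$ and instability $O(n^{-1/2})$. That algorithm need not be consistent.

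For the average treatment effect, we prove a lower bound that matches all three terms. The last one is the price of selection. It can be large: there is a smooth path of propensity score estimators along which an oracle tuning parameter yields the rate $n^{-1/2}$, whereas no procedure, collaborative or not, improves on $n^{-1/4}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

One-step estimators and targeted minimum loss estimators (TMLEs) of a smooth parameter are assembled from estimators of a few regression functions. The confidence interval (CI) that comes with them is valid if these functions are learned with root mean squared errors $o(n^{-1/4})$ or, for doubly robust parameters, with a product of errors $o(n^{-1/2})$ \cite{vdLR06,DML}. Cross-validation suits this requirement, because it does about as well as the best predictor in any library \cite{SL}. When the requirement cannot be met, an undersmoothed algorithm may still deliver a valid CI. Such an algorithm is a poor predictor, so cross-validation discards it. Suppose then that a library of arbitrary algorithms contains one that is suitably undersmoothed, and that nobody knows which. Can the data find it, and what does the search cost?

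\subsubsection*{Literature overview.}

Our starting point is the work of Ju, Chambaz and van der Laan \cite{JCL}, who raise this question for a continuum of propensity score estimators indexed by $h$. They select $h$ by collaborative TMLE \cite{CTMLE}, and prove asymptotic normality under high-level conditions. Their assumption A4 posits an oracle $h$ at which the remainder term is asymptotically linear, and their assumption A5 posits that the selected $h$ is within $o_{P}(n^{-1/4})$ of it. They leave open how to understand A4 and how to dispense with it. Other targeted approaches rest on additional regressions \cite{BCLG} or on undersmoothing the highly adaptive lasso \cite{EHL}. Cui and Tchetgen Tchetgen \cite{CT} select among fitted nuisance estimators for doubly robust parameters; their analysis is conditional on the fits, so it does not separate an algorithm's bias from its noise.

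That separation is the purpose of double cross-fitting, introduced by Newey and Robins \cite{NR}. McGrath and Mukherjee \cite{MM} show for wavelet estimators that tuning for prediction can be suboptimal. Closest to us, McClean, Balakrishnan, Kennedy and Wasserman \cite{MBKW} bound the remainder for the expected conditional covariance by the biases and covariances of two given generic algorithms. They advise undersmoothing as much as possible when the bias is known to be monotone in the tuning parameter. They do not select from a library. Over smoothness classes, higher-order influence functions go beyond the product of errors \cite{RLTV,LMNR,ZLZ}, and adaptive versions exist \cite{LMRT}. These methods use an explicit basis.

If nothing is known about the fits except their $L^{2}$ errors, then the product of errors is optimal \cite{BKW,JS}. Recently, Gu, Yin, Cai and Fan \cite{GYCF} and Gu \cite{Gu} improved on it for empirical risk minimization over a black-box class. Their remainders contain the square of the stochastic error of the class, so that root-$n$ inference requires this error to be $o(n^{-1/4})$ for at least one nuisance function. In our result, all stochastic errors may be much larger. To our knowledge, there is no earlier oracle inequality for the undersmoothing of arbitrary algorithms, and no lower bound on its cost.

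We borrow several ideas. Our criterion is a black-box analogue of the penalized selection of quadratic functional estimators by Laurent and Massart \cite{LM}. Half-sample replication goes back to McCarthy \cite{McC}. Unbiased estimation of a polynomial approximation is a classical device \cite{LNS}, and products of independent copies are used to remove the bias due to curvature in \cite{KL,CK}. Our lower bound builds on the random sign mixtures of \cite{RTLV,JS}.

\subsubsection*{Setting the scene.}

The observations $O_{1},\ldots,O_{n}$ are independent, with law $P_{0}$ on a standard Borel space $\xO$, and $P_{n}$ is their empirical measure. Each contains a covariate $W$. We write $Pf$ for the integral of $f$ under $P$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^{2}(P_{0})$. There are $J$ nuisance functions
\begin{equation*}
\eta_{0,j}(W)\equiv E_{P_{0}}(Z_{j}\mid S_{j}=1,W),\qquad 1\leq j\leq J,
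\end{equation*}
where $S_{j}\in\{0,1\}$ and $Z_{j}\in[0,1]$ are known functions of $O$. Each takes its values in a known compact interval $I_{j}\subset[0,1]$ of positive length. We set $I\equiv\prod_{j}I_{j}$ and $\eta_{0}\equiv(\eta_{0,j})_{j\leq J}$.

An \emph{algorithm} for $\eta_{0,j}$ with training size $m$ is any jointly measurable rule that turns a sample $D\in\xO^{m}$ into an $I_{j}$-valued function $\hat{\eta}(D)$ of $W$. (Random seeds can be appended to the observations.) For $D\sim P_{0}^{m}$, its \emph{bias} and \emph{standard deviation} are
\begin{equation*}
b\equiv\|E\hat{\eta}(D)-\eta_{0,j}\|,\qquad v\equiv\left(E\|\hat{\eta}(D)-E\hat{\eta}(D)\|^{2}\right)^{1/2}.
\end{equation*}

We need a third number. A \emph{double sample} $\bD=(O_{i}^{+},O_{i}^{-})_{i\leq m}$ consists of $2m$ independent observations arranged in pairs. Each $\zeta\in\{+,-\}^{m}$ splits it into $D^{\zeta}\equiv(O_{i}^{\zeta_{i}})_{i\leq m}$ and the complementary half $D^{-\zeta}$. Set $\Delta^{\zeta}\equiv\hat{\eta}(D^{\zeta})-\hat{\eta}(D^{-\zeta})$. With $\zeta,\zeta'$ uniform and independent of each other and of $\bD$, the \emph{instability} of the algorithm is
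\begin{equation}
\label{eq:s}
s\equiv E\left[\left\{E\left(\langle\Delta^{\zeta},\Delta^{\zeta'}\rangle^{2}\mid\bD\right)\right\}^{1/2}\right].
\end{equation}
It always holds that $s\leq2v^{2}$, and $s$ is much smaller than $v^{2}$ if the noise of the algorithm is spread over many directions. For instance, a local algorithm can have $v$ of order one and $s$ of order $m^{-1/2}$ (Lemma~\ref{lem:basic}).

Cross-validation competes with the algorithm that minimizes $b^{2}+v^{2}$. We show that one can instead compete with the algorithm that minimizes
\begin{equation*}
b^{2}+s+v/\sqrt{n},
\end{equation*}
and that, up to logarithmic factors, no procedure can do better in general.

\subsubsection*{Organization of the article.}

Section~\ref{sec:general} constructs the estimator and states the oracle inequality for a general parameter. Section~\ref{sec:ate} turns to the average treatment effect, for which we determine the minimax rate and show that the existence of an oracle $h$ does not suffice. Section~\ref{sec:inst} derives concrete conditions for efficient inference. Section~\ref{sec:discuss} discusses the scope of the results. The appendix contains the proofs.

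\section{High-level presentation and result}
\label{sec:general}

The parameter is $\psi_{0}\equiv E_{P_{0}}\,\phi(O,\eta_{0}(W))$ for a known score $\phi$. Let
\begin{equation*}
D^{*}(O)\equiv\phi(O,\eta_{0}(W))-\psi_{0},\qquad\sigma_{0}^{2}\equiv P_{0}(D^{*})^{2}.
\end{equation*}
For $\rho>1$, the Bernstein ellipse of $[-1,1]$ is the open set bounded by $\{(z+z^{-1})/2:|z|=\rho\}$. That of $I_{j}$ is its affine image, and $\xE_{\rho}\subset\mathbb{C}^{J}$ denotes the product of these $J$ ellipses. We make three assumptions, with constants $c_{0},C_{0}>0$ and $\rho>1$.
\begin{description}
\item[H1] For every $j$, $\eta_{0,j}(W)\in I_{j}$ and $P_{0}(S_{j}=1\mid W)\geq c_{0}$ almost surely.
\item[H2] The function $\phi$ is measurable. For every $o$, $u\mapsto\phi(o,u)$ is real on $I$, holomorphic on $\xE_{\rho}$ and bounded there by $C_{0}$.
\item[H3] There is a set $\xI\subset\{1,\ldots,J\}^{2}$ such that, almost surely and for all $u\in\xE_{\rho}$,
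\begin{equation*}
E_{P_{0}}\left[\phi(O,u)-\phi(O,\eta_{0}(W))\mid W\right]=\sum_{(j,k)\in\xI}(u_{j}-\eta_{0,j}(W))(u_{k}-\eta_{0,k}(W))R_{jk}(W,u),
\end{equation*}
where each $R_{jk}(W,\cdot)$ is holomorphic on $\xE_{\rho}$ and bounded by $C_{0}$.
\end{description}

For each $j$, we are given a library $\{\hat{\eta}_{j,h}:h\in\xH_{j}\}$ of at most $M$ algorithms. We assume nothing about them. Fix $c_{1}\in(0,1]$ such that every closed polydisc of radius $c_{1}$ centered in $I$ lies in $\xE_{\sqrt{\rho}}$, and set
\begin{equation*}
\ell\equiv\lceil\log(nM)\rceil,\quad K\equiv\left\lceil\frac{2\ell}{\log\rho}\right\rceil,\quad L\equiv\left\lceil\frac{2K}{c_{1}^{2}}\right\rceil,\quad V\equiv2\ell^{3}+1,\quad m\equiv\left\lfloor\frac{n}{8V+4JL}\right\rfloor.
\end{equation*}
We suppose that $m\geq1$ and, for convenience, that four divides $n$. The training size $m$ is of order $n/\ell^{3}$. The construction has three stages.

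\begin{description}
\item[Splitting.] Cut the data set in two halves. From the first, extract the following disjoint parts: a validation sample of size $n/4$, with empirical measure $P^{\val}$; $V$ double samples $\bD_{1},\ldots,\bD_{V}$; and $JL$ training samples $D_{j,i}$ of size $m$ ($j\leq J$, $i\leq L$).

\item[Selection.] This is done separately for each $j$, which we drop from the notation. Let $D_{t}^{+}$ and $D_{t}^{-}$ be the samples made of the $O_{i}^{+}$ and of the $O_{i}^{-}$ in $\bD_{t}$. The \emph{cross-risk} of algorithm $h$ is
\begin{equation*}
\widehat{\CR}_{h,t}\equiv P^{\val}\left[S\left(Z-\hat{\eta}_{h}(D_{t}^{+})\right)\left(Z-\hat{\eta}_{h}(D_{t}^{-})\right)\right].
\end{equation*}
Split $\bD_{t}$ at random $n$ times, independently, and call $\Delta_{1},\ldots,\Delta_{n}$ the corresponding differences $\Delta^{\zeta}$ for algorithm $h$. With $\gamma\equiv\sqrt{\ell/n}$, let
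\begin{equation*}
\widehat{\Pen}_{h,t}\equiv\Bigg(\frac{1}{n^{2}}\sum_{a,a'=1}^{n}\left[P^{\val}(S\Delta_{a}\Delta_{a'})\right]^{2}\Bigg)^{1/2}+\gamma\Bigg(\frac{1}{n}\sum_{a=1}^{n}P^{\val}(S\Delta_{a}^{2})\Bigg)^{1/2}.
\end{equation*}
Select a minimizer $\hat{h}$ of
\begin{equation}
\label{eq:crit}
\Crit(h)\equiv\med_{t\leq V}\widehat{\CR}_{h,t}+\ell\max_{t\leq V}\widehat{\Pen}_{h,t}.
\end{equation}

\item[Evaluation.] Fit $\hat{\eta}_{j,i}\equiv\hat{\eta}_{j,\hat{h}_{j}}(D_{j,i})$ for all $j\leq J$ and $i\leq L$. Let $\phi_{K}(o,u)=\sum_{\kappa}\phi_{\kappa}(o)u^{\kappa}$ be the tensor Chebyshev expansion of $\phi(o,\cdot)$ on $I$, truncated at degree $K$ in each variable; the sum is over $\kappa\in\{0,\ldots,K\}^{J}$. For $y\in\mathbb{R}^{L}$, let $\Pi_{k}(y)$ be the average of $\prod_{i\in T}y_{i}$ over the subsets $T\subset\{1,\ldots,L\}$ of size $k$, with $\Pi_{0}\equiv1$. Define
\begin{equation}
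\label{eq:polar}
\tilde{\phi}(O)\equiv\sum_{\kappa}\phi_{\kappa}(O)\prod_{j=1}^{J}\Pi_{\kappa_{j}}\left(\hat{\eta}_{j,1}(W),\ldots,\hat{\eta}_{j,L}(W)\right),
\end{equation}
and evaluate $\tilde{\phi}$ at each observation of the second half.
\end{description}

Exchanging the roles of the two halves gives $n$ values in all. We call $\psi_{n}$ their mean and $\sigma_{n}^{2}$ their empirical variance. Let $b_{j,h}$, $v_{j,h}$ and $s_{j,h}$ be the bias, standard deviation and instability of $\hat{\eta}_{j,h}$ at training size $m$, and let $r_{j}>0$ be given by
\begin{equation}
\label{eq:r}
r_{j}^{2}\equiv1\wedge\min_{h\in\xH_{j}}\left\{b_{j,h}^{2}+\ell^{6}\left(s_{j,h}+\frac{v_{j,h}}{\sqrt{n}}+\frac{1}{n}\right)\right\}.
\end{equation}

\begin{theorem}[Oracle inequality for undersmoothing]
\label{theo:main}
Assume \textbf{H1} to \textbf{H3} and set $\varepsilon_{n}\equiv\ell^{-1/2}+\sum_{j}r_{j}$. There is a constant $C$, depending only on $(J,I,c_{0},C_{0},\rho,c_{1})$, such that for every $x>0$, with probability at least $1-C/\ell-C/x^{2}$,
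\begin{equation*}
\left|\psi_{n}-\psi_{0}-P_{n}D^{*}\right|\leq x\Bigg(\sum_{(j,k)\in\xI}r_{j}r_{k}+\frac{\varepsilon_{n}}{\sqrt{n}}\Bigg)\qquad\text{and}\qquad|\sigma_{n}-\sigma_{0}|\leq x\varepsilon_{n}.
\end{equation*}
Consequently, consider any sequence of laws and libraries that satisfy \textbf{H1} to \textbf{H3} with fixed constants, and such that
\begin{equation}
\label{eq:cond}
\liminf\sigma_{0}>0,\qquad\max_{j}r_{j}\to0,\qquad\sqrt{n}\sum_{(j,k)\in\xI}r_{j}r_{k}\to0.
\end{equation}
Then $\psi_{n}$ is asymptotically linear with influence curve $D^{*}$, and $\sqrt{n}(\psi_{n}-\psi_{0})/\sigma_{n}$ converges in law to the standard Gaussian law.
\end{theorem}

Thus $\psi_{n}\pm1.96\,\sigma_{n}/\sqrt{n}$ has asymptotic level 95\%, uniformly over any model on which \eqref{eq:cond} holds uniformly. The estimator is efficient whenever $D^{*}$ is the efficient influence curve.

\subsubsection*{Commenting on the assumptions and on the construction.}

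Assumption \textbf{H3} is Neyman orthogonality. If the gradient of $u\mapsto E[\phi(O,u)\mid W]$ vanishes at $\eta_{0}(W)$, then Taylor's formula gives \textbf{H3} with all pairs in $\xI$, after decreasing $\rho$ and increasing $C_{0}$. Double robustness corresponds to a smaller $\xI$, and is not required. For example, if all $S_{j}$ equal one and $F$ is real analytic near $I$, then $E\,F(\eta_{0}(W))$ is covered with $\phi(O,u)=F(u)+\sum_{j}\partial_{j}F(u)(Z_{j}-u_{j})$. This includes conditional variances, covariances and entropies of binary variables, the last with probabilities bounded away from zero and one.

Since $s\leq2v^{2}$ and $v/\sqrt{n}\leq v^{2}+1/n$, $r_{j}^{2}$ is at most a logarithmic factor times the sum of $1/n$ and the smallest mean squared error in the library at training size $m$. The usual product condition is therefore contained in Theorem~\ref{theo:main}, up to logarithms. Continuously indexed families are covered too. If $h$ ranges over a bounded interval and $h\mapsto\hat{\eta}_{j,h}(D)$ is Lipschitz for the supremum norm, with a constant polynomial in $n$, then a grid of polynomial size approximates each of $b$, $v$ and $s$ within $O(1/n)$.

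Up to a term that does not depend on $h$, the cross-risk estimates the weighted inner product of the errors of two independent fits. Its expectation is the weighted squared bias, with no contribution from the variance. This alone would not give an oracle inequality, because only a few independent pairs of fits are available. If the error of an algorithm is uniform over $k$ orthogonal functions of norm one, then its squared bias is $1/k$, and yet two independent errors are orthogonal with probability $1-1/k$. The penalty in \eqref{eq:crit} guards against such algorithms. The key step of the proof shows that, for \emph{any} algorithm, a small observed penalty certifies that the fit has a small covariance operator, conditionally on a set of training samples of probability close to one.

Finally, a nonlinear function of a noisy fit, such as an inverse propensity score, is biased even if the fit is not. Formula \eqref{eq:polar} removes this bias by using an independent fit for each factor of each monomial.

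\section{Undersmoothing when inferring the average treatment effect: optimality}
\label{sec:ate}

\subsection{Preliminary}

Let $O=(W,A,Y)$ with $A\in\{0,1\}$ and $Y\in[0,1]$. Set $G_{0}(W)\equiv P_{0}(A=1\mid W)$, $\bQ_{0}(A,W)\equiv E_{P_{0}}(Y\mid A,W)$ and $\psi_{0}\equiv E_{P_{0}}[\bQ_{0}(1,W)-\bQ_{0}(0,W)]$. We take $\eta_{0}=(G_{0},\bQ_{0}(1,\cdot),\bQ_{0}(0,\cdot))$, so that the pairs $(S_{j},Z_{j})$ are $(1,A)$, $(A,Y)$ and $(1-A,Y)$. Let $I_{1}=[c_{0},1-c_{0}]$ with $c_{0}\leq1/4$, $I_{2}=I_{3}=[0,1]$, and
\begin{equation*}
\phi(O,u)\equiv u_{2}-u_{3}+\frac{A(Y-u_{2})}{u_{1}}-\frac{(1-A)(Y-u_{3})}{1-u_{1}}.
\end{equation*}
Then $D^{*}$ is the efficient influence curve. The left-hand side in \textbf{H3} equals
\begin{equation*}
(u_{1}-G_{0}(W))\left(\frac{u_{2}-\bQ_{0}(1,W)}{u_{1}}+\frac{u_{3}-\bQ_{0}(0,W)}{1-u_{1}}\right).
\end{equation*}
Hence, if $G_{0}(W)\in I_{1}$, then \textbf{H1} to \textbf{H3} hold with $\xI=\{(1,2),(1,3)\}$ and $\rho$ close enough to one.

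\subsection{The minimax rate}

Fix two triples $(b_{G},v_{G},s_{G})$ and $(b_{Q},v_{Q},s_{Q})$ in $[0,1]^{3}$, and set
\begin{equation*}
r_{G}^{2}\equiv b_{G}^{2}+s_{G}+v_{G}/\sqrt{n},\qquad r_{Q}^{2}\equiv b_{Q}^{2}+s_{Q}+v_{Q}/\sqrt{n}.
\end{equation*}
Given three libraries with training size $m$, let $\xP$ be the set of laws with $G_{0}(W)\in I_{1}$ that meet two conditions. The first library contains an algorithm whose bias, standard deviation and instability are at most $b_{G}$, $v_{G}$ and $s_{G}$. Each of the other two contains an algorithm for which they are at most $b_{Q}$, $v_{Q}$ and $s_{Q}$. Which algorithms qualify may depend on the law.

\begin{theorem}[Minimax rate for the average treatment effect]
\label{theo:minimax}
\leavevmode
\begin{enumerate}
\item[(i)] Let $m$ be as in Section~\ref{sec:general}. For all libraries of size at most $M$, all $P_{0}\in\xP$ and all $x>0$, with $C$ as in Theorem~\ref{theo:main} up to a change of value,
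\begin{equation*}
P_{0}^{n}\left(|\psi_{n}-\psi_{0}|>x\,\ell^{6}\,(n^{-1/2}+r_{G}r_{Q})\right)\leq C/\ell+C/x^{2}.
\end{equation*}
\item[(ii)] Let $1\leq m\leq n$, and suppose that $v_{G}^{2}/\sqrt{m}\leq s_{G}\leq v_{G}^{2}$ and $v_{Q}^{2}/\sqrt{m}\leq s_{Q}\leq v_{Q}^{2}$. There exist a covariate space and libraries of at most two algorithms each such that, for a universal $c>0$ and every estimator $\hat{\psi}$,
\begin{equation*}
\sup_{P_{0}\in\xP}P_{0}^{n}\left(|\hat{\psi}-\psi_{0}|\geq c\,(m/n)^{2}\,(n^{-1/2}+r_{G}r_{Q})\right)\geq1/4.
\end{equation*}
\end{enumerate}
\end{theorem}

For libraries of polynomial size, the two bounds agree up to a power of $\log n$. The estimator $\psi_{n}$ does not use the two triples, whereas $\hat{\psi}$ may depend on them and on the code of the algorithms. The restrictions in \textit{(ii)} are mild: $s\leq2v^{2}$ always holds, and raising $s$ to $v^{2}/\sqrt{m}$ changes the rate by at most a logarithmic factor. With $v=s=0$ we recover the structure-agnostic rate of \cite{JS}.

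Note that $\psi_{n}$ selects each algorithm separately. In the worst case, selecting them jointly cannot improve the rate by more than a logarithmic factor.

\subsection{An oracle tuning parameter is not enough}

The term $v/\sqrt{n}$ is due to selection alone: if the good algorithms are known, then Lemma~\ref{lem:polar} gives the bound with $b^{2}+s$ only. We now exhibit this cost in the setting of \cite{JCL}. Let $\bQ_{0}(0,\cdot)=0$ be known, and let $\bQ_{0}(1,\cdot)$ be estimated inconsistently by the constant $1/2$. The remainder and the one-step estimator attached to a propensity score $G$ are
\begin{equation*}
\Rem(G)\equiv P_{0}\left[\left(1-\frac{G_{0}}{G}\right)\left(\frac{1}{2}-\bQ_{0}(1,\cdot)\right)\right],\qquad\psi_{n}(G)\equiv\frac{1}{2}+\frac{1}{n}\sum_{i=1}^{n}\frac{A_{i}(Y_{i}-1/2)}{G(W_{i})}.
\end{equation*}
Assumption A4 of \cite{JCL} asks that $\Rem(G_{n,h})$ be asymptotically linear at some $h$.

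\begin{proposition}
\label{prop:oracle}
For every $n$ and $v\in[n^{-1/2},1]$, there are two models $\xP^{(0)},\xP^{(1)}$ and estimators $G_{n,h}$ $(0\leq h\leq1)$ with values in $[1/4,3/4]$, whose first two derivatives in $h$ are bounded by a universal constant, with the following properties. For $\theta\in\{0,1\}$ and $P_{0}\in\xP^{(\theta)}$,
\begin{equation*}
\|G_{n,\theta}-G_{0}\|_{\infty}\leq v,\qquad E\,\Rem(G_{n,\theta})^{2}\leq n^{-2},\qquad E(\psi_{n}(G_{n,\theta})-\psi_{0})^{2}\leq C/n.
\end{equation*}
Nevertheless, every estimator $\hat{\psi}$ satisfies
\begin{equation*}
\sup_{P_{0}\in\xP^{(0)}\cup\xP^{(1)}}P_{0}^{n}\left(|\hat{\psi}-\psi_{0}|\geq c\sqrt{v}\,n^{-1/4}\right)\geq1/4.
\end{equation*}
The constants $c,C>0$ are universal.
\end{proposition}

Here A4 holds with a negligible remainder. For $v=1$, the oracle attains $n^{-1/2}$ and no estimator improves on $n^{-1/4}$. Even if the oracle fit converges uniformly at rate $n^{-1/4}$, no estimator improves on $n^{-3/8}$. This is a minimax statement, and it does not contradict the theorem of \cite{JCL}. It shows that no selector can turn the mere existence of an oracle $h$ into uniformly valid root-$n$ inference.

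\section{Undersmoothing in concrete libraries: instantiation}
\label{sec:inst}

We first record three properties of the instability. The covariance kernel of an algorithm is $\Sigma(w,w')\equiv\mathrm{Cov}(\hat{\eta}(D)(w),\hat{\eta}(D)(w'))$. For a kernel, $\|\cdot\|_{\HS}$ is the $L^{2}(P_{0}\otimes P_{0})$-norm, which is also the Hilbert--Schmidt norm of its integral operator.

\begin{lemma}
\label{lem:basic}
Consider an algorithm with training size $N$ and characteristics $b$, $v$, $s$, $\Sigma$.
\begin{enumerate}
\item[(i)] It holds that $2\|\Sigma\|_{\HS}\leq s\leq2v^{2}$.
\item[(ii)] The average of its fits on $B$ disjoint blocks of size $N$ has bias $b$, standard deviation $v/\sqrt{B}$ and instability at most $s/B$.
\item[(iii)] Suppose that the covariate space is partitioned into fixed cells of probability at most $p$, and that the fit on each cell depends only on the collection of training observations in that cell. Then $s^{2}\leq p+2Np^{2}$.
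\end{enumerate}
\end{lemma}

In \textit{(iii)}, the rule applied within a cell is arbitrary. If $p$ is of order $1/N$ up to logarithms, then $s$ is of order at most $N^{-1/2}$ up to logarithms.

Now start from polynomially many \emph{base} algorithms for each $j$, defined at all training sizes. Let $\xH_{j}$ consist of their averages over $B$ blocks of size $\lfloor m/B\rfloor$, for all $1\leq B\leq m$, and take $M$ polynomial in $n$. Set
\begin{equation*}
e(a)\equiv\min\left\{a,\frac{2a}{4a+1}\right\},\qquad a>0.
\end{equation*}

\begin{corollary}[The quarter rate is needed only for the bias]
\label{cor:bias}
Assume \textbf{H1} to \textbf{H3} and $\liminf\sigma_{0}>0$. Suppose that, for each $j$, some base algorithm satisfies, at every training size $N$,
\begin{equation*}
b\leq C_{0}N^{-a_{j}}\log^{C_{0}}(N+2),\qquad s\leq C_{0}N^{-1/2}\log^{C_{0}}(N+2),
\end{equation*}
with $a_{j}>0$. Then $r_{j}$ is at most $n^{-e(a_{j})}$ up to a logarithmic factor. Condition \eqref{eq:cond} holds if $e(a_{j})+e(a_{k})>1/2$ for all $(j,k)\in\xI$, and in particular if all $a_{j}$ exceed $1/4$.
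\end{corollary}

Neither the good algorithms nor the exponents have to be known, and no base algorithm has to be consistent. For comparison, tuning $B$ for prediction guarantees the root mean squared error $n^{-a/(2a+1)}$, so the usual quarter rate condition would require $a>1/2$.

Here is one application. Let $W\in[0,1]^{q}$ with $q$ polynomial in $n$, and fix integers $\bar{d}$ and $\bar{\alpha}$. We use one base algorithm for each set of $d\leq\bar{d}$ coordinates. At training size $N$, it cuts $[0,1]^{d}$ into a regular grid of $k\asymp N/\log^{2}(N+2)$ cubes. On each cube, it regresses $Z_{j}$ on the polynomials of degree at most $\bar{\alpha}$ by least squares, among the observations with $S_{j}=1$. It then clips the fit to $I_{j}$, and returns the midpoint of $I_{j}$ if the design is singular.

\begin{corollary}
\label{cor:holder}
Assume \textbf{H1} to \textbf{H3} and $\liminf\sigma_{0}>0$. Suppose that each $\eta_{0,j}$ depends on an unknown set of $d_{j}$ coordinates, $1\leq d_{j}\leq\bar{d}$, whose joint density lies between $c_{0}$ and $1/c_{0}$. Suppose also that $\eta_{0,j}$ has H\"older norm at most $C_{0}$ for an unknown order $\alpha_{j}\in(0,\bar{\alpha}]$, and stays at distance at least $c_{0}$ from the endpoints of $I_{j}$. Then Corollary~\ref{cor:bias} applies with $a_{j}=\alpha_{j}/d_{j}$. In particular, \eqref{eq:cond} holds if $\alpha_{j}>d_{j}/4$ for all $j$.
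\end{corollary}

This holds for every score satisfying \textbf{H2} and \textbf{H3}, with no smoothness of the covariate density. For the average treatment effect with equal smoothness, the threshold $d/4$ cannot be lowered \cite{RTLV}. With unequal smoothness in a fixed dimension, estimators that exploit an explicit basis cover the larger range $\alpha_{1}+\min(\alpha_{2},\alpha_{3})>d/2$ \cite{LMNR}.

\section{Discussion}
\label{sec:discuss}

The amount of undersmoothing can be chosen from the data, for arbitrary algorithms, with a guarantee of the same form as that of cross-validation. Two changes are needed: the squared residual is replaced by a product of residuals from independent fits, and unstable algorithms are penalized. An algorithm with standard deviation $v$ then pays a price $\sqrt{v}\,n^{-1/4}$ for being selected. This is harmless for a remainder that is quadratic in one nuisance function as soon as $v$ vanishes polynomially. It can preclude root-$n$ inference when another nuisance function is estimated inconsistently, and Theorem~\ref{theo:minimax} shows that no selector avoids this.

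The results have limits. Some algorithm in each library must be good, and we have not established bias and instability bounds for the LASSO, random forests or neural networks. The lower bound is a worst case over libraries. It does not apply when the biases are ordered in a known way, or when more structure is available. The estimator is of one-step type, not a substitution estimator. It needs $O(n\ell^{3})$ fits per algorithm, we have not optimized the logarithmic factors, and we report no simulations. A version suited to moderate sample sizes remains to be developed, as does an extension to sequential regressions.

\appendix

\section{Proofs}

Section~\ref{app:basic} proves Lemma~\ref{lem:basic}, and Section~\ref{app:main} proves Theorem~\ref{theo:main}. Sections~\ref{app:minimax} and \ref{app:oracle} prove Theorem~\ref{theo:minimax} and Proposition~\ref{prop:oracle}, and Section~\ref{app:cor} proves the two corollaries.

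The constants $c$ and $C$ may change from line to line. We write $f^{\otimes2}$ for the kernel $f(w)f(w')$, so that $\langle f^{\otimes2},g^{\otimes2}\rangle_{\HS}=\langle f,g\rangle^{2}$ and $\|f^{\otimes2}\|_{\HS}=\tr f^{\otimes2}=\|f\|^{2}$. If $0\preceq\Sigma\preceq\Omega$ as operators, then $\tr\Sigma\leq\tr\Omega$ and $\|\Sigma\|_{\HS}\leq\|\Omega\|_{\HS}$, the latter because $\tr\Sigma^{2}\leq\tr\Sigma\Omega$.

\subsection{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

\begin{proof}
Let $\Gamma(\bD)\equiv E[(\Delta^{\zeta})^{\otimes2}\mid\bD]$. By \eqref{eq:s}, $s=E\|\Gamma(\bD)\|_{\HS}$. Since $\Delta^{-\zeta}=-\Delta^{\zeta}$, we have $E[\Delta^{\zeta}\mid\bD]=0$.

\textit{(i)} The samples $D^{\zeta}$ and $D^{-\zeta}$ are independent with law $P_{0}^{N}$. Hence $E\Gamma(\bD)=2\Sigma$ and $E\|\Delta^{\zeta}\|^{2}=2v^{2}$. Both bounds follow from Jensen's inequality.

\textit{(ii)} The claims on the bias and standard deviation are clear. Given $\bD$, the differences computed on the $B$ blocks are independent and centered. The kernel $\Gamma$ of the average is thus $B^{-2}$ times the sum of the kernels of the blocks, and the triangle inequality concludes.

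\textit{(iii)} Given $\bD$, the restriction of $\Delta^{\zeta}$ to a cell depends only on those $\zeta_{i}$ for which the $i$th pair has a member in that cell. Therefore $\Gamma(\bD)(w,w')=0$ unless $w$ and $w'$ lie in the same cell, or some pair has one member in the cell of $w$ and the other in that of $w'$. At most $2N$ ordered pairs of distinct cells are of the second kind. As $|\Gamma(\bD)|\leq1$, we get $\|\Gamma(\bD)\|_{\HS}^{2}\leq p+2Np^{2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
\label{app:main}

We may assume that $\ell$ exceeds any given constant, since otherwise the bound is vacuous for $C$ large. Moreover, $m\geq1$ implies $\ell^{3}\leq n$. The proof uses three lemmas. The first turns a bound on differences, valid with high probability, into a bound on a conditional covariance.

\begin{lemma}
\label{lem:trim}
Let $D_{1},D_{2}$ be independent copies of a random variable $D$, and let $X$ be a bounded measurable map with values in a separable Hilbert space. Let $\lambda(D_{1},D_{2})\in[0,1]$ have expectation at least $1-\delta$, where $\delta\leq1/8$. Define
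\begin{equation*}
\xB\equiv\{d:E\lambda(d,D_{2})\geq3/4\},\qquad\Omega\equiv E\left[\lambda(D_{1},D_{2})(X(D_{1})-X(D_{2}))^{\otimes2}\right].
\end{equation*}
Then $P(D\in\xB)\geq1-4\delta$, and the covariance operator $\Sigma'$ of $X(D)$ given $D\in\xB$ satisfies $\Sigma'\preceq16\,\Omega$.
\end{lemma}

\begin{proof}
The first claim is Markov's inequality. Let $D_{3}$ be a third independent copy, and write $X_{i}\equiv X(D_{i})$ and $\lambda_{i3}\equiv\lambda(D_{i},D_{3})$. Since $\lambda_{13}\lambda_{23}\geq\lambda_{13}+\lambda_{23}-1$, we have $E[\lambda_{13}\lambda_{23}\mid D_{1},D_{2}]\geq1/2$ whenever $D_{1},D_{2}\in\xB$. For every vector $f$,
\begin{equation*}
\one\{D_{1},D_{2}\in\xB\}\lambda_{13}\lambda_{23}\langle X_{1}-X_{2},f\rangle^{2}\leq2\lambda_{13}\langle X_{1}-X_{3},f\rangle^{2}+2\lambda_{23}\langle X_{2}-X_{3},f\rangle^{2}.
\end{equation*}
Taking expectations gives $P(D\in\xB)^{2}\langle f,\Sigma'f\rangle\leq4\langle f,\Omega f\rangle$, and $P(D\in\xB)\geq1/2$.
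\end{proof}

The second lemma describes the selected algorithm.

\begin{lemma}
\label{lem:select}
Assume \textbf{H1} and fix $j$. There are deterministic sets $\xB_{h}\subset\xO^{m}$, $h\in\xH_{j}$, with $P_{0}^{m}(\xB_{h})\geq1-4\ell^{-2}$ and the following property. Let $b_{h}'$ and $\Sigma_{h}'$ be the bias and covariance kernel of $\hat{\eta}_{j,h}(D)$ given $D\in\xB_{h}$. With probability at least $1-C/\ell$,
\begin{equation*}
(b_{\hat{h}}')^{2}+\|\Sigma_{\hat{h}}'\|_{\HS}\leq Cr_{j}^{2}.
\end{equation*}
\end{lemma}

\begin{proof}
We drop $j$. Throughout this proof, all inner products, norms and traces, including those defining $b$, $v$ and $s$, refer to $\langle f,g\rangle\equiv P_{0}(Sfg)$. By \textbf{H1}, this changes each of them by a bounded factor. The left-hand side of the claim is at most two, so we may ignore the truncation at one in \eqref{eq:r}. Set $\delta\equiv\ell^{-2}$.

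\textit{Step one: removing the validation sample.} For given $(h,t)$, let $e^{\pm}\equiv\hat{\eta}_{h}(D_{t}^{\pm})-\eta_{0}$ and
\begin{equation*}
\hat{\Gamma}\equiv\frac{1}{n}\sum_{a=1}^{n}\Delta_{a}^{\otimes2},\qquad\Lambda\equiv(\tr\hat{\Gamma})^{1/2},\qquad\Pen_{h,t}\equiv\|\hat{\Gamma}\|_{\HS}+\gamma\Lambda.
\end{equation*}
Thus $\Pen_{h,t}$ is $\widehat{\Pen}_{h,t}$ with $P_{0}$ in place of $P^{\val}$. With $\widehat{\CR}_{0}\equiv P^{\val}S(Z-\eta_{0})^{2}$,
\begin{equation*}
\widehat{\CR}_{h,t}-\widehat{\CR}_{0}=P^{\val}S\left[e^{+}e^{-}-(Z-\eta_{0})(e^{+}+e^{-})\right].
\end{equation*}
The integrand is bounded by three, has mean $\langle e^{+},e^{-}\rangle$, and has second moment at most $4(\|e^{+}\|+\|e^{-}\|)^{2}$. Likewise, $S\Delta_{a}\Delta_{a'}$ is bounded by one and has second moment at most $\|\Delta_{a}\|^{2}$. There are at most $MV(n^{2}+1)\leq e^{C\ell}$ such functions. Conditionally on the fits, Bernstein's inequality and a union bound show that, with probability at least $1-1/n$, for all $h,t,a,a'$,
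\begin{align}
\label{eq:val1}
\left|\widehat{\CR}_{h,t}-\widehat{\CR}_{0}-\langle e^{+},e^{-}\rangle\right|&\leq C_{1}\gamma(\|e^{+}\|+\|e^{-}\|)+C_{1}\gamma^{2},\\
\label{eq:val2}
\left|P^{\val}(S\Delta_{a}\Delta_{a'})-\langle\Delta_{a},\Delta_{a'}\rangle\right|&\leq C_{1}\gamma\|\Delta_{a}\|+C_{1}\gamma^{2},
\end{align}
for a universal $C_{1}$. By \eqref{eq:val2} and Minkowski's inequality, the first term of $\widehat{\Pen}_{h,t}$ is within $C(\gamma\Lambda+\gamma^{2})$ of $\|\hat{\Gamma}\|_{\HS}$. Write its second term as $\gamma\hat{\Lambda}$. Then \eqref{eq:val2} also gives $|\hat{\Lambda}^{2}-\Lambda^{2}|\leq C(\gamma\Lambda+\gamma^{2})$, hence $|\hat{\Lambda}-\Lambda|\leq C\gamma$. It follows that
\begin{equation}
\label{eq:pen}
\widehat{\Pen}_{h,t}\leq C(\Pen_{h,t}+\gamma^{2})\qquad\text{and}\qquad\Pen_{h,t}\leq C(\widehat{\Pen}_{h,t}+\gamma^{2}).
\end{equation}

\textit{Step two: the penalty certifies a small covariance.} For each $h$, the variables $\Pen_{h,t}$ are independent and identically distributed. Let $q_{h}$ be their $(1-\delta)$-quantile, so that $P(\Pen_{h,1}\leq q_{h})\geq1-\delta$ and $P(\Pen_{h,1}\geq q_{h})\geq\delta$. With probability at least $1-Me^{-\delta V}\geq1-1/n$,
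\begin{equation}
\label{eq:max}
\max_{t}\Pen_{h,t}\geq q_{h}\qquad\text{for all }h.
\end{equation}
Let $D_{1},D_{2}$ be the two halves produced by the first random split of $\bD_{1}$. They are independent with law $P_{0}^{m}$. Apply Lemma~\ref{lem:trim} with $X=\hat{\eta}_{h}$ and $\lambda(D_{1},D_{2})\equiv P(\Pen_{h,1}\leq q_{h}\mid D_{1},D_{2})$, and call $\xB_{h}$ the resulting set. The $n$ splits are exchangeable and $\Pen_{h,1}$ is symmetric in them, so
\begin{equation*}
\Omega=E\left[\one\{\Pen_{h,1}\leq q_{h}\}\Delta_{1}^{\otimes2}\right]=E\left[\one\{\Pen_{h,1}\leq q_{h}\}\hat{\Gamma}\right].
\end{equation*}
Therefore $\|\Omega\|_{\HS}\leq q_{h}$ and $\gamma^{2}\tr\Omega\leq q_{h}^{2}$. The lemma yields
\begin{equation}
\label{eq:cert}
\|\Sigma_{h}'\|_{\HS}\leq16q_{h},\qquad\gamma(\tr\Sigma_{h}')^{1/2}\leq4q_{h}.
\end{equation}

\textit{Step three: the cross-risk measures the bias.} Let $e^{+},e^{-}$ be any independent and identically distributed bounded random functions, with mean $\beta$ and covariance $\Sigma$. Then $\langle e^{+},e^{-}\rangle$ has mean $\|\beta\|^{2}$ and variance
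\begin{equation*}
2\langle\beta,\Sigma\beta\rangle+\|\Sigma\|_{\HS}^{2}\leq2\|\beta\|^{2}\|\Sigma\|_{\HS}+\|\Sigma\|_{\HS}^{2},
\end{equation*}
and $E\|e^{\pm}\|\leq\|\beta\|+(\tr\Sigma)^{1/2}$. By Markov's inequality and $xy\leq\epsilon x^{2}+y^{2}/\epsilon$, with probability at least $7/8$,
\begin{equation}
\label{eq:cross}
\left|\langle e^{+},e^{-}\rangle-\|\beta\|^{2}\right|+C_{1}\gamma(\|e^{+}\|+\|e^{-}\|)\leq\tfrac{1}{2}\|\beta\|^{2}+C\left(\|\Sigma\|_{\HS}+\gamma(\tr\Sigma)^{1/2}+\gamma^{2}\right).
\end{equation}

We use \eqref{eq:cross} twice. First, use it conditionally on $D_{t}^{+},D_{t}^{-}\in\xB_{h}$, together with \eqref{eq:cert}. With probability at least $\frac{7}{8}(1-8\delta)\geq\frac{3}{4}$,
\begin{equation*}
\langle e^{+},e^{-}\rangle-C_{1}\gamma(\|e^{+}\|+\|e^{-}\|)\geq\tfrac{1}{2}(b_{h}')^{2}-C(q_{h}+\gamma^{2}).
\end{equation*}
These events are independent across $t$. By Hoeffding's inequality, more than half of them occur, for every $h$, with probability at least $1-Me^{-V/8}\geq1-1/n$. Combining this with \eqref{eq:val1}, \eqref{eq:pen} and \eqref{eq:max}, we obtain for all $h$ and for $\ell$ large
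\begin{equation}
\label{eq:lower}
\Crit(h)-\widehat{\CR}_{0}\geq\tfrac{1}{2}(b_{h}')^{2}-C(q_{h}+\gamma^{2})+\ell(q_{h}/C-\gamma^{2})\geq\tfrac{1}{2}(b_{h}')^{2}+q_{h}-2\ell\gamma^{2}.
\end{equation}

Second, let $h^{*}$ attain the minimum in \eqref{eq:r}, with characteristics $b$, $v$ and $s$. Use \eqref{eq:cross} without conditioning, together with Lemma~\ref{lem:basic}\textit{(i)}, Hoeffding's inequality and \eqref{eq:val1}. Outside an event of probability $1/n$,
\begin{equation*}
\med_{t}\widehat{\CR}_{h^{*},t}-\widehat{\CR}_{0}\leq\tfrac{3}{2}b^{2}+C(s+\gamma v+\gamma^{2}).
\end{equation*}
Separating the diagonal terms and using $|\Delta_{a}|\leq1$, we have
\begin{equation*}
E\left[\|\hat{\Gamma}\|_{\HS}^{2}\mid\bD_{t}\right]\leq\|\Gamma(\bD_{t})\|_{\HS}^{2}+n^{-1}E\left[\|\Delta_{1}\|^{2}\mid\bD_{t}\right].
\end{equation*}
Since also $E\Lambda^{2}=2v^{2}$, we get $E\,\Pen_{h^{*},t}\leq s+3\gamma v$. By Markov's inequality, $\max_{t}\Pen_{h^{*},t}\leq\ell V(s+3\gamma v)$ with probability at least $1-1/\ell$. In view of \eqref{eq:pen},
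\begin{equation}
\label{eq:upper}
\Crit(h^{*})-\widehat{\CR}_{0}\leq Cb^{2}+C\ell^{5}(s+\gamma v+\gamma^{2})\leq C\left\{b^{2}+\ell^{6}\left(s+\frac{v}{\sqrt{n}}+\frac{1}{n}\right)\right\}.
\end{equation}
As $\Crit(\hat{h})\leq\Crit(h^{*})$, the lemma follows from \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:cert}.
\end{proof}

The third lemma analyzes \eqref{eq:polar}. We return to the unweighted norms, and write $\phi_{0}(O)\equiv\phi(O,\eta_{0}(W))$.

\begin{lemma}
\label{lem:polar}
Assume \textbf{H1} to \textbf{H3}. Let $\hat{\eta}_{j,i}$ $(j\leq J,\ i\leq L)$ be independent random functions. Suppose that, for each $j$, they are $I_{j}$-valued and identically distributed, with bias $b_{j}$ and covariance kernel $\Sigma_{j}$. Then $\tilde{\phi}$ in \eqref{eq:polar} satisfies
\begin{align}
\label{eq:pol1}
E(P_{0}\tilde{\phi}-\psi_{0})^{2}&\leq Cn^{-2}+C\sum_{(j,k)\in\xI}\left(b_{j}^{2}+\|\Sigma_{j}\|_{\HS}\right)\left(b_{k}^{2}+\|\Sigma_{k}\|_{\HS}\right),\\
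\label{eq:pol2}
E\,P_{0}(\tilde{\phi}-\phi_{0})^{2}&\leq C\ell^{-1}+C\sum_{j}b_{j}^{2}.
\end{align}
\end{lemma}

\begin{proof}
\textit{Step one: polynomial approximation.} If a function is holomorphic and bounded by $C_{0}$ in the Bernstein ellipse of parameter $\rho$, then its $k$th Chebyshev coefficient is at most $2C_{0}\rho^{-k}$ in modulus \cite[Theorem~8.1]{Tre}. Apply this in each variable. The tensor coefficients of a bounded holomorphic function $f$ on $\xE_{\rho}$ are then at most $2^{J}\sup|f|\,\rho^{-|\kappa|}$, where $|\kappa|\equiv\sum_{j}\kappa_{j}$. On $\xE_{\sqrt{\rho}}$, the tensor Chebyshev polynomials are bounded by $\rho^{|\kappa|/2}$. Hence the truncation $f_{K}$ is within $C\sup|f|\,\rho^{-K/2}\leq C\sup|f|/n$ of $f$ on that set. By Cauchy's estimates, for all $u\in I$ and all $\kappa$,
\begin{equation}
\label{eq:cauchy}
\frac{|\partial^{\kappa}f(u)|}{\kappa!}\leq\sup|f|\,c_{1}^{-|\kappa|},\qquad\frac{|\partial^{\kappa}(f-f_{K})(u)|}{\kappa!}\leq\frac{C}{n}\sup|f|\,c_{1}^{-|\kappa|}.
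\end{equation}

\textit{Step two: an orthogonal expansion.} The map $y^{k}\mapsto\Pi_{k}$ sends a polynomial of degree at most $L$ to the unique symmetric polynomial in $L$ variables that is affine in each of them and agrees with it on the diagonal. By uniqueness, this map commutes with translations. Let $\bar{\eta}_{j}\equiv E\hat{\eta}_{j,1}$, which is $I_{j}$-valued, and $\xi_{j,i}\equiv\hat{\eta}_{j,i}-\bar{\eta}_{j}$. We may therefore rewrite \eqref{eq:polar} as
\begin{equation}
\label{eq:hoeff}
\tilde{\phi}(O)=\sum_{\kappa}\frac{\partial^{\kappa}\phi_{K}(O,\bar{\eta}(W))}{\kappa!}\,U_{\kappa}(W),\qquad U_{\kappa}(w)\equiv\prod_{j}\Pi_{\kappa_{j}}(\xi_{j,1}(w),\ldots,\xi_{j,L}(w)).
\end{equation}
The $\xi_{j,i}$ are independent and centered, so
\begin{equation}
\label{eq:orth}
E[U_{\kappa}(w)U_{\kappa'}(w')]=\one\{\kappa=\kappa'\}\,\omega_{\kappa}\prod_{j}\Sigma_{j}(w,w')^{\kappa_{j}},\qquad\omega_{\kappa}\equiv\prod_{j}\binom{L}{\kappa_{j}}^{-1}.
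\end{equation}
Note that $|\Sigma_{j}|\leq1$. For $1\leq k\leq K$, we have $\binom{L}{k}^{-1}\leq(k/L)^{k}\leq(k/L)(c_{1}^{2}/2)^{k-1}$. Thus $\sum_{k=1}^{K}\binom{L}{k}^{-1}c_{1}^{-2k}\leq4/(c_{1}^{2}L)$, and
\begin{equation}
\label{eq:sum}
\sum_{\kappa\neq0}\omega_{\kappa}c_{1}^{-2|\kappa|}\leq\left(1+\frac{4}{c_{1}^{2}L}\right)^{J}-1\leq\frac{C}{\ell}.
\end{equation}
By \eqref{eq:cauchy}, the term $\kappa=0$ in \eqref{eq:hoeff} is within $C/n+C\sum_{j}|\beta_{j}(W)|$ of $\phi_{0}(O)$, where $\beta_{j}\equiv\bar{\eta}_{j}-\eta_{0,j}$. By \eqref{eq:cauchy}, \eqref{eq:orth} and \eqref{eq:sum}, the sum of the other terms has second moment at most $C/\ell$. This proves \eqref{eq:pol2}.

\textit{Step three: the remainder.} Let $g(W,u)$ be the left-hand side in \textbf{H3}. Chebyshev truncation is linear and preserves constants, and it commutes with the conditional expectation given $W$ by Fubini's theorem. Hence
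\begin{equation*}
P_{0}\tilde{\phi}-\psi_{0}=\sum_{\kappa}P_{0}(a_{\kappa}U_{\kappa}),\qquad a_{\kappa}(w)\equiv\frac{\partial^{\kappa}g_{K}(w,\bar{\eta}(w))}{\kappa!}.
\end{equation*}
By \eqref{eq:orth},
\begin{equation}
\label{eq:quad}
E(P_{0}\tilde{\phi}-\psi_{0})^{2}=\sum_{\kappa}\omega_{\kappa}\iint a_{\kappa}(w)a_{\kappa}(w')\prod_{j}\Sigma_{j}(w,w')^{\kappa_{j}}\,dP_{0}(w)\,dP_{0}(w').
\end{equation}
Each double integral is a nonnegative quadratic form in $a_{\kappa}$. We may thus split $a_{\kappa}$ into a bounded number of pieces and treat them separately. By \textbf{H3},
\begin{equation*}
g(w,\bar{\eta}(w)+y)=\sum_{(j,k)\in\xI}(\beta_{j}(w)+y_{j})(\beta_{k}(w)+y_{k})R_{jk}(w,\bar{\eta}(w)+y).
\end{equation*}
Expand the product and use \eqref{eq:cauchy}. Up to a factor $Cc_{1}^{-|\kappa|}$, the pieces of $a_{\kappa}$ are bounded by
\begin{equation*}
\frac{1}{n},\qquad|\beta_{j}\beta_{k}|,\qquad|\beta_{k}|\,\one\{y_{j}\text{ divides }y^{\kappa}\},\qquad|\beta_{j}|\,\one\{y_{k}\text{ divides }y^{\kappa}\},\qquad\one\{y_{j}y_{k}\text{ divides }y^{\kappa}\},
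\end{equation*}
where the first piece comes from $g_{K}-g$. For the last three, the product in \eqref{eq:quad} is at most $|\Sigma_{j}|$, $|\Sigma_{k}|$ and $|\Sigma_{j}\Sigma_{k}|$ in modulus, respectively. By the Cauchy--Schwarz inequality, the five double integrals are at most $Cc_{1}^{-2|\kappa|}$ times
\begin{equation*}
n^{-2},\qquad b_{j}^{2}b_{k}^{2},\qquad b_{k}^{2}\|\Sigma_{j}\|_{\HS},\qquad b_{j}^{2}\|\Sigma_{k}\|_{\HS},\qquad\|\Sigma_{j}\|_{\HS}\|\Sigma_{k}\|_{\HS}.
\end{equation*}
Summing over $\kappa$ with \eqref{eq:sum} gives \eqref{eq:pol1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Consider one of the two assignments of the halves, and let $P_{n}'$ be the empirical measure of the half used for evaluation. With probability at least $1-C/\ell$, the conclusion of Lemma~\ref{lem:select} holds for all $j$. Condition on the data and splits used for selection, on this event. The samples $D_{j,i}$ are independent of them, so they all fall in their respective sets $\xB_{\hat{h}_{j}}$ with probability at least $1-4JL\ell^{-2}\geq1-C/\ell$. Condition on this as well. The fits $\hat{\eta}_{j,i}$ remain independent, and Lemma~\ref{lem:polar} applies with $b_{j}^{2}+\|\Sigma_{j}\|_{\HS}\leq Cr_{j}^{2}$. Now,
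\begin{equation*}
P_{n}'\tilde{\phi}-\psi_{0}-P_{n}'D^{*}=(P_{0}\tilde{\phi}-\psi_{0})+(P_{n}'-P_{0})(\tilde{\phi}-\phi_{0}),
\end{equation*}
and $P_{n}'$ is independent of everything we conditioned on and of $\tilde{\phi}$. By \eqref{eq:pol1} and \eqref{eq:pol2}, the conditional second moments of the two terms are at most $C(n^{-1}+\sum_{\xI}r_{j}r_{k})^{2}$ and $C\varepsilon_{n}^{2}/n$. Since $n^{-1}\leq\varepsilon_{n}/\sqrt{n}$, Markov's inequality and a union bound over the two assignments give the first inequality of the theorem.

Let $\tilde{\sigma}_{n}^{2}$ be the empirical variance of $\phi_{0}(O_{1}),\ldots,\phi_{0}(O_{n})$. By the triangle inequality, $|\sigma_{n}-\tilde{\sigma}_{n}|^{2}$ is at most the average of $P_{n}'(\tilde{\phi}-\phi_{0})^{2}$ over the two assignments. This is controlled by \eqref{eq:pol2} and Markov's inequality. Since $\phi_{0}$ is bounded,
\begin{equation*}
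P(|\tilde{\sigma}_{n}-\sigma_{0}|>\ell^{-1/2})\leq P(|\tilde{\sigma}_{n}^{2}-\sigma_{0}^{2}|>\ell^{-1})\leq C\ell^{2}/n\leq C/\ell.
\end{equation*}
This gives the second inequality. The last claim follows from Lyapunov's central limit theorem, as $D^{*}$ is bounded, and from Slutsky's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:minimax}}
\label{app:minimax}

\begin{proof}
For \textit{(i)}, note that $r_{1}\leq\ell^{3}(r_{G}+n^{-1/2})$, that $r_{2},r_{3}\leq\ell^{3}(r_{Q}+n^{-1/2})$, and that $\varepsilon_{n}\leq4$. Apply Theorem~\ref{theo:main}, and Chebyshev's inequality to $P_{n}D^{*}$. The proof of \textit{(ii)} has four steps. In all the laws below, $Y$ is binary and $\bQ_{0}(0,\cdot)=0$, and the third library consists of the zero algorithm.

\textit{Step one: a family of laws.} Let $\epsilon,\beta\in[0,1/8]$, $\mu\geq0$, $\nu\in\mathbb{N}$ and $\tau\in\{-1,1\}^{\nu}$. Under $P_{\epsilon,\beta,\tau}$, the covariate $W=(U,H,F)$ has three independent components:
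\begin{itemize}
\item $U$ is uniform on $\{1,\ldots,\nu\}$;
\item $H$ is Gaussian in $\mathbb{R}^{\nu}$, with mean $\mu\tau$ and identity covariance;
\item $F$ equals $\tau$ with probability $1/(16n)$, and the zero vector otherwise.
\end{itemize}
We set
\begin{equation*}
G_{0}(W)=\frac{1+\epsilon\tau_{U}}{2},\qquad\bQ_{0}(1,W)=\frac{1}{2}+\beta(\tau_{U}-\epsilon).
\end{equation*}
Then $\psi_{0}=1/2-\epsilon\beta+\beta\bar{\tau}$, where $\bar{\tau}$ is the mean of the coordinates of $\tau$. Given $W$, the probabilities that $(A,Y)$ equals $(0,0)$, $(1,1)$ and $(1,0)$ are
\begin{equation}
\label{eq:cells}
\frac{1}{2}-\frac{\epsilon}{2}\tau_{U},\qquad\frac{1}{4}+\left(\frac{\epsilon}{4}+\frac{\beta(1-\epsilon^{2})}{2}\right)\tau_{U},\qquad\frac{1}{4}+\left(\frac{\epsilon}{4}-\frac{\beta(1-\epsilon^{2})}{2}\right)\tau_{U}.
\end{equation}
They are at least $1/8$, and their constant terms do not depend on $(\epsilon,\beta)$.

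\textit{Step two: a testing bound.} Let $\epsilon,\beta>0$. We compare the pair $(\epsilon,\beta)$ either with $(0,\beta)$, in which case we set $x\equiv\epsilon$, or with $(\epsilon,0)$, in which case we set $x\equiv\beta$. Suppose that $\nu\geq\max(8n^{2},128/\epsilon^{2})$ and $nx\mu\leq1/20$. We claim that every $\hat{\psi}$ satisfies
\begin{equation}
\label{eq:lecam}
\max P_{0}^{n}\left(|\hat{\psi}-\psi_{0}|\geq\epsilon\beta/4\right)\geq1/4,
\end{equation}
where the maximum is over the two pairs and all $\tau$.

Draw $\tau$ uniformly. The law of $(W_{1},\ldots,W_{n})$ is the same under the two mixtures. With probability at least $1-n^{2}/(2\nu)-1/16\geq7/8$, the $U_{i}$ are distinct and all $F_{i}$ vanish. On this event, given the covariates, the signs $\tau_{U_{i}}$ are independent with means
\begin{equation*}
\pi_{i}\equiv\tanh\Big(\mu\sum_{k=1}^{n}H_{k}(U_{i})\Big),\qquad\text{where}\qquad E\pi_{i}^{2}\leq\min(1,n\mu^{2}+n^{2}\mu^{4})\leq2n\mu^{2}.
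\end{equation*}
The pairs $(A_{i},Y_{i})$ are then conditionally independent, with the probabilities \eqref{eq:cells} in which $\pi_{i}$ replaces $\tau_{U}$. Between the two mixtures, each of these probabilities changes by at most $x|\pi_{i}|/2$. Bounding the Kullback--Leibler divergence of each factor by its $\chi^{2}$ divergence, we find that the conditional Kullback--Leibler divergence is at most $6x^{2}\sum_{i}\pi_{i}^{2}$. By Pinsker's and Jensen's inequalities, the total variation distance between the mixtures is at most
\begin{equation*}
1/8+\sqrt{6}\,nx\mu\leq1/4.
\end{equation*}
The test that compares $\hat{\psi}$ with $1/2-\epsilon\beta/2$ therefore errs with probability at least $3/8$ under one of them. By Chebyshev's inequality, $|\bar{\tau}|\leq\epsilon/4$ with probability at least $7/8$. When this holds and the test errs, $|\hat{\psi}-\psi_{0}|\geq\epsilon\beta/4$. This proves \eqref{eq:lecam}.

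\textit{Step three: three estimators of $\tau$.} Let $(b,v,s)$ be one of the two triples. We give three pairs $(x,\hat{\tau})$, where $x\in[0,1/8]$ and $\hat{\tau}$ is computed from $m$ covariates. In each case $|x\hat{\tau}_{U}|\leq1/8$, and $x\hat{\tau}_{U}$, as an estimator of $x\tau_{U}$, has bias, standard deviation and instability at most $b$, $v$ and $s$.
\begin{description}
\item[Type $b$.] Take $x=b/8$ and $\hat{\tau}=0$.

\item[Type $s$.] Let $p\equiv1-(1-1/(16n))^{m}\geq m/(32n)$ and $x=p\sqrt{s}/8$. Let $\hat{\tau}=F_{i}/p$ if some $F_{i}$ is nonzero, and $\hat{\tau}=0$ otherwise. This estimator is unbiased, and $|x\hat{\tau}_{U}|\leq\sqrt{s}/8\leq v$. By Lemma~\ref{lem:basic}\textit{(i)}, its instability is at most $s$.

\item[Type $v$.] Let $x^{2}=v\sqrt{m}/(320n)$. We use this type only if $x\geq\sqrt{m}/(20n)$, and then with $\mu=1/(20nx)$, so that $\mu\sqrt{m}\leq1$. Let
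\begin{equation*}
\hat{\tau}_{u}\equiv z^{-1}\sgn\Big(\sum_{i=1}^{m}H_{i}(u)\Big),\qquad z\equiv2\Phi(\mu\sqrt{m})-1\geq\frac{\mu\sqrt{m}}{2},
\end{equation*}
with $\Phi$ the standard Gaussian distribution function. This estimator is unbiased, and $x/z\leq40nx^{2}/\sqrt{m}=v/8$.
\end{description}

It remains to bound the instability for type $v$. Given two splits $\zeta,\zeta'$, the inner product $\langle\Delta^{\zeta},\Delta^{\zeta'}\rangle$ is $(x/z)^{2}$ times an average of $\nu$ independent variables bounded by four. Each has mean $2[k(\alpha)-k(1-\alpha)]$. Here $\alpha$ is the proportion of indices at which $\zeta$ and $\zeta'$ agree, and $k(\alpha)$ is the covariance between the signs of two Gaussian variables with mean $\mu\sqrt{m}$, unit variance and correlation $\alpha$. The Hermite expansion gives $k(\alpha)=\sum_{i\geq1}k_{i}\alpha^{i}$ with $k_{i}\geq0$ and $\sum_{i}k_{i}\leq1$. Moreover $|\alpha^{i}-(1-\alpha)^{i}|\leq|2\alpha-1|$ and $E(2\alpha-1)^{2}=1/m$. By Jensen's inequality, the squared instability is at most
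\begin{equation*}
E\langle\Delta^{\zeta},\Delta^{\zeta'}\rangle^{2}\leq(v/8)^{4}\left(\frac{4}{m}+\frac{16}{\nu}\right)\leq\frac{v^{4}}{m}\leq s^{2}.
\end{equation*}

\textit{Step four: choice of the parameters.} Let $\epsilon$ be the largest of the three values of $x$ for the triple $(b_{G},v_{G},s_{G})$, and $\beta$ the largest for $(b_{Q},v_{Q},s_{Q})$. Call $\hat{\tau}^{G}$ and $\hat{\tau}^{Q}$ the corresponding estimators. We have $\epsilon\geq c(m/n)r_{G}$ and $\beta\geq c(m/n)r_{Q}$.

Suppose first that $\epsilon\beta>n^{-1/2}$. Then $\epsilon$ and $\beta$ both exceed $n^{-1/2}\geq\sqrt{m}/(20n)$. At most one of them is of type $v$, because two values of that type have a product at most $\sqrt{m}/(320n)$. If one is of type $v$, choose $\mu$ accordingly, and obtain the second pair of step two by setting that parameter to zero. Otherwise, take $\mu=0$ and the second pair $(0,\beta)$. For each of the two pairs $(\epsilon',\beta')$, put the algorithms
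\begin{equation*}
\frac{1+\epsilon'\hat{\tau}_{U}^{G}}{2}\qquad\text{and}\qquad\frac{1}{2}+\beta'(\hat{\tau}_{U}^{Q}-\epsilon')
\end{equation*}
in the first and second libraries. They take their values in $I_{1}$ and $I_{2}$. By step three, every $P_{\epsilon',\beta',\tau}$ belongs to $\xP$. Since $2\epsilon\beta\geq n^{-1/2}+c(m/n)^{2}r_{G}r_{Q}$, the result follows from \eqref{eq:lecam}.

If instead $\epsilon\beta\leq n^{-1/2}$, then a lower bound of order $n^{-1/2}$ suffices. Take $W\in\{0,1\}$, $G_{0}=1/2$ and $\bQ_{0}(1,W)=W$, with the algorithms that ignore the data and return these functions. Then $\psi_{0}=P_{0}(W=1)$. The two laws with $\psi_{0}=1/2\pm c/\sqrt{n}$ belong to $\xP$. For $c$ small, their $n$-fold products are within $1/2$ in total variation, and Le Cam's two-point argument concludes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oracle}}
\label{app:oracle}

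\begin{proof}
We use the construction of Section~\ref{app:minimax} with $m=n$, $\beta=1/8$, $\epsilon^{2}=v/(320\sqrt{n})$ and $\mu=1/(20n\epsilon)$. Since $v\geq n^{-1/2}$, we have $\epsilon\geq1/(20\sqrt{n})$. The estimator $\hat{\tau}$ of type $v$ is thus available, and $\epsilon\leq|\epsilon\hat{\tau}_{u}|\leq v/8$ almost surely. Let $\xP^{(\theta)}\equiv\{P_{\theta\epsilon,\beta,\tau}:\tau\in\{-1,1\}^{\nu}\}$. The lower bound is \eqref{eq:lecam}. Define
\begin{equation*}
G_{n,h}(W)\equiv\frac{1-h^{2}\epsilon^{2}}{2(1-h\epsilon\hat{\tau}_{U})}.
\end{equation*}
Its range and its derivatives in $h$ are as announced. Under $\xP^{(\theta)}$,
\begin{equation*}
\frac{1}{G_{n,\theta}(W)}-\frac{1}{G_{0}(W)}=\frac{2\theta\epsilon(\tau_{U}-\hat{\tau}_{U})}{1-\theta^{2}\epsilon^{2}},
\end{equation*}
which yields $\|G_{n,\theta}-G_{0}\|_{\infty}\leq v$. It also shows that $\Rem(G_{n,\theta})$ is an average over $u\leq\nu$ of independent centered variables bounded by one. Its second moment is therefore at most $1/\nu\leq n^{-2}$. Finally, $\hat{\tau}$ depends only on $(H_{i})_{i\leq n}$, which is independent of $(U_{i},A_{i},Y_{i})_{i\leq n}$. Given $\hat{\tau}$, $\psi_{n}(G_{n,\theta})$ is thus an average of $n$ independent bounded variables with mean $\psi_{0}+\Rem(G_{n,\theta})$. The bound on its mean squared error follows.
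\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:bias} and \ref{cor:holder}}
\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Here $\ell$ is of order $\log n$. Consider the average of the good base algorithm over $B$ blocks of size $N=\lfloor m/B\rfloor$. By Lemma~\ref{lem:basic}\textit{(ii)}, and since the base algorithm has $v\leq1$, up to logarithmic factors $r_{j}^{2}$ is at most
\begin{equation*}
N^{-2a_{j}}+\frac{1}{B\sqrt{N}}+\frac{1}{\sqrt{Bn}}+\frac{1}{n}\leq C\left(N^{-2a_{j}}+\frac{\sqrt{N}}{m}\right).
\end{equation*}
If $a_{j}\leq1/4$, take $B=1$. Otherwise, take $B$ such that $N\asymp m^{2/(4a_{j}+1)}$. In both cases the bound is of order $m^{-2e(a_{j})}$. The remaining claims follow, because $e(a)>1/4$ when $a>1/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Drop $j$, and consider the base algorithm that uses the correct $d$ coordinates. We may take $N$ large. The cubes have probability at most $C/k$, so Lemma~\ref{lem:basic}\textit{(iii)} gives $s\leq CN^{-1/2}\log^{2}N$.

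To bound the bias, fix a cube and a point $w$ in it. Let $\varphi$ be the vector of monomials of degree at most $\bar{\alpha}$ in the coordinates rescaled to that cube, extended by zero outside it. The matrix $\hat{A}\equiv(k/N)\sum_{i}S_{i}\varphi(W_{i})\varphi(W_{i})^{\top}$ has bounded dimension. By \textbf{H1} and the lower bound on the density, the smallest eigenvalue of its expectation is at least $c$. Apply Bernstein's inequality to its entries and to the number of observations in the cube. With probability at least $1-Ce^{-cN/k}$, the smallest eigenvalue of $\hat{A}$ is at least $c/2$ and the cube contains at most $CN/k$ observations.

Condition on $(W_{i},S_{i})_{i\leq N}$ in this event. The unclipped fit at $w$ is $\sum_{i}\lambda_{i}Z_{i}$, where the weights
\begin{equation*}
\lambda_{i}\equiv(k/N)\,S_{i}\,\varphi(w)^{\top}\hat{A}^{-1}\varphi(W_{i})
\end{equation*}
satisfy $\max_{i}|\lambda_{i}|\leq Ck/N$ and $\sum_{i}|\lambda_{i}|\leq C$, and reproduce polynomials of degree at most $\bar{\alpha}$. By Taylor's formula, its conditional mean is within $Ck^{-\alpha/d}$ of $\eta_{0}(w)$. Since $\eta_{0}(w)$ is at distance at least $c_{0}$ from the endpoints of its interval, Hoeffding's inequality shows that clipping occurs with probability at most $2e^{-cN/k}$. The unclipped fit is bounded by $C$ on this event, and the final fit always lies in $[0,1]$. Hence
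\begin{equation*}
b\leq Ck^{-\alpha/d}+Ce^{-cN/k}\leq C\left(\frac{\log^{2}N}{N}\right)^{\alpha/d},
\end{equation*}
and Corollary~\ref{cor:bias} applies with $a=\alpha/d$ and a larger constant $C_{0}$.
\end{proof}

\end{document}
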